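# Thermal One-Particle Spectra in Every Eigenstate of an Interacting Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed dilute gas of bosons or fermions with a static random two-body interaction has a Boltzmann one-particle spectrum in every eigenstate, up to an error that vanishes with the coupling. Every initial state, even one tailored to the interaction, has this spectrum during most of any period long compared with the collision time. The number of particles tends to infinity at fixed coupling. This establishes Krzywicki's pseudo-thermalization in a many-particle model with unitary dynamics.

---

Take an isolated gas of many interacting particles in a pure quantum state. Must its one-particle spectrum become thermal, whatever that state is? Krzywicki [1] conjectured that it is likely to, and called the effect *pseudo-thermalization*. His solvable model follows one test particle, with a non-Hermitian generator into which the temperature and the direction of time are inserted by hand. He left the many-particle problem open. We solve it for the two-body random ensemble in the dilute, weakly coupled regime. The Hamiltonian is Hermitian, the temperature is fixed by the energy, and no state is excepted. Phenomenology and earlier work are discussed at the end.

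The idea is the following. A state that depends on the interaction need not obey the Boltzmann equation, since it may, for example, run through a relaxation backwards. We attach to each particle an operator $Z$ that records whether it is leaving a collision or approaching one. Its commutator with the Hamiltonian is, up to small errors, a sum of squares. In a stationary state the squares vanish, which forces all particles to share one arrow of time, $Z=+1$ or $Z=-1$. The Boltzmann equation then holds forwards or backwards, and in both cases only its equilibrium can be stationary.

We start with the classical gas. One-particle energies lie in $I=[0,1]$ and have a normalized density of states $\rho$. Write $\tilde g(s)=\int g(\epsilon)e^{is\epsilon}d\epsilon$. We assume that $\rho>0$ on $(0,1)$ and that $\tilde\rho$ is integrable, so that $\rho$ is continuous on $\mathbb R$. Put
$$\Gamma_f=2\pi\,(f\rho)*\rho,\qquad \Gamma=\Gamma_1 .$$
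Then $\Gamma>0$ on $(0,2)$. Let $\mathcal P$ be the compact space of probability measures on $I$, and write $w(f)=\int f\,dw$. The Boltzmann equation is
$$\dot w=\rho\,g_w\,d\epsilon-\gamma_w\,w, \tag{1}$$
$$g_w(\epsilon)=2\pi\iint\rho(\epsilon_1+\epsilon_2-\epsilon)\,w(d\epsilon_1)w(d\epsilon_2),\qquad \gamma_w(\epsilon)=\int\Gamma(\epsilon+\epsilon')\,w(d\epsilon').$$
Equivalently, $w(f)$ changes at the rate
$$Q_f(w)=\iint\big[\Gamma_f(\epsilon+\epsilon')-f(\epsilon)\Gamma(\epsilon+\epsilon')\big]\,w(d\epsilon)w(d\epsilon'). \tag{2}$$
For $0<x<1$, let $w_x\propto e^{-\epsilon/T}\rho\,d\epsilon$ be the Boltzmann measure with mean energy $x$. Here $1/T$ may have either sign.

**Lemma 1.** *Let $\mu$ be a probability measure on $\mathcal P$, carried by measures of mean $x\in(0,1)$. Suppose that for all real trigonometric polynomials $f_1,\dots,f_r$*
$$\int\sum_i Q_{f_i}(w)\prod_{i'\ne i}w(f_{i'})\;\mu(dw)=0. \tag{3}$$
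*Then $\mu$ is the point mass at $w_x$.*

*Proof.* The right side of (1) is a bounded quadratic map in total variation. It generates a flow on $\mathcal P$ that conserves the mean. Let $\mathcal K$ be the derivative along this flow, acting on polynomials $\Phi(w)=\int F\,dw^{\otimes r}$ with continuous $F$. It raises the degree by one and multiplies $\sup|F|$ by at most $2r\|\Gamma\|_\infty$. By (3) and density, $\int\mathcal K\Phi\,d\mu=0$ for all such $\Phi$. The series $\Phi(w(t))=\sum_n t^n\mathcal K^n\Phi(w)/n!$ converges uniformly for $2t\|\Gamma\|_\infty<1$. So the flow is weakly continuous, preserves $\mu$, and maps the support $\Sigma$ of $\mu$ onto itself.

On $\Sigma$ we have $\gamma_w\ge c>0$, and the functions $g_w,\gamma_w$ are uniformly bounded and equicontinuous. Each $w\in\Sigma$ has an arbitrarily long past in $\Sigma$. Duhamel's formula therefore gives $w=\nu\rho\,d\epsilon$, with $\nu$ in a fixed compact subset of $C(I)$. It also gives $\nu>0$ wherever $g_w>0$. Thus $\nu(\epsilon_1)>0$ implies $\nu(\epsilon)>0$ whenever $2\epsilon_1-\epsilon\in(0,1)$. By iteration, $\nu>0$ on $I$.

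With $\epsilon_4=\epsilon_1+\epsilon_2-\epsilon_3$, the H-theorem reads
$$\frac{d}{dt}\int\nu\log\nu\,\rho\,d\epsilon=-\frac\pi2\int(\nu_1\nu_2-\nu_3\nu_4)\log\frac{\nu_1\nu_2}{\nu_3\nu_4}\,\rho_1\rho_2\rho_3\rho_4\,d\epsilon_1d\epsilon_2d\epsilon_3 .$$
The right side is continuous on $\Sigma$, nonpositive, and has $\mu$-average zero. Hence it vanishes on $\Sigma$, and $\log\nu$ is affine. ∎

Now we turn to the quantum gas. Let $h$ be a Hermitian matrix on $\mathbb C^M$ with spectrum in $I$, whose eigenvalue distribution tends to $\rho$ as $M\to\infty$. Let $W$ be a GUE matrix on $\mathbb C^M\otimes\mathbb C^M$ whose entries have variance $M^{-2}$. The Hamiltonian is
$$H=H_0+V,\qquad H_0=\sum_{j=1}^Nh_j,\qquad V=\frac{\lambda}{\sqrt{2(N-1)}}\sum_{j\neq k}W_{jk}. \tag{4}$$
The same $W$ acts on every ordered pair. Thus $H$ acts on the space $\mathcal H_N$ of $N$ bosons or of $N$ fermions, where it is the embedded Gaussian unitary ensemble with a one-body term [2]. With this normalization the collision rate per particle is of order $\lambda^2$.

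Let $\tau=M^{-1}\mathrm{tr}$. By a one-particle observable we mean nonrandom Hermitian matrices $A$ on $\mathbb C^M$ with $\|A\|\le1$, such that for some $a\in C(I)$
$$\tau\big(Af(h)\big)\to\int af\rho\,d\epsilon\qquad\text{for all }f\in C(I). \tag{5}$$
Put $\hat A=N^{-1}\sum_jA_j$. The thermal value is $\langle A\rangle_x=w_x(a)$, extended by $a(0)$ for $x\le0$ and by $a(1)$ for $x\ge1$.

For example, take a periodic cubic lattice with $h=\epsilon(p)=\frac16\sum_{i=1}^3(1-\cos p_i)$. Then $\tilde\rho(s)=e^{is/2}J_0(s/6)^3$ is integrable. If $A=\varphi(p)$ is a continuous function of the momentum, $\langle A\rangle_x$ is the average of $\varphi$ with weight $e^{-\epsilon(p)/T}$.

**Theorem.** *Fix $A$, a compact interval $J\subset(0,1)$ and $\eta>0$. Put $X=\hat A-\langle A\rangle_{H/N}$, and let $\mathcal H_J$ be the spectral subspace $H/N\in J$ of $\mathcal H_N$. There are $\kappa,\lambda_0>0$ such that, for every fixed $\lambda\in(0,\lambda_0)$, the following holds with probability tending to one as $N\to\infty$ with $M\ge N^{11}$.*

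*(a) Every unit vector $\phi\in\mathcal H_J$ whose energies lie in an interval of length $2\kappa\lambda^2$ satisfies $\|X\phi\|\le\eta$. In particular, every eigenvector in $\mathcal H_J$ does.*

*(b) For every unit vector $\phi\in\mathcal H_J$, the average of $\|Xe^{-itH}\phi\|^2$ over any time interval of length $2/(\kappa\lambda^2)$ is at most $3\eta^2$.*

*If $A=f(h)$ with $f$ continuous, $\mathcal H_J$ may be replaced by all of $\mathcal H_N$.*

To treat states that depend on $W$, we regard them as elements of $(\mathbb C^M)^{\otimes N}\otimes\mathcal F$. Here $\mathcal F$ is the $L^2$ space of the Gaussian measure, which is a boson Fock space with vacuum $\Omega=1$. On this space $H$ is a self-adjoint multiplication operator, and
$$W=\ell+\ell^*,\qquad \ell=M^{-1}\sum_{p,q}|p\rangle\langle q|\otimes b^\dagger_{pq},\qquad p,q\in\{1,\dots,M\}^2 .$$
We call these auxiliary bosons quanta. A quantum has four legs, each a copy of $\mathbb C^M$. The two that carry $p$ are its outer legs.

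For an ordered pair $\alpha=(j,k)$ we have $\ell_\alpha=\sqrt{n+1}\,\mathcal Sv_\alpha$ on states with $n$ quanta, where $\mathcal S$ symmetrizes the quanta. The isometry $v_\alpha$ appends a quantum and moves the states of $j$ and $k$ to its inner legs. It then pairs $j$ and $k$ with the first and second outer leg, in the state $M^{-1/2}\sum_i|i,i\rangle$. Let $B_{j,o}$ project particle $j$ and an outer leg $o$ onto this state, and put
$$P_j=\sum_oB_{j,o}.$$

Set $n_*=2\lceil N^3\log^2M\rceil$, and let $\Pi$ project onto at most $n_*+10$ quanta. Operator norms below refer to the range of $\Pi$. When $\ell_\alpha^*$ is applied to a vector outside that range, $\Pi$ is applied first.

**Lemma 2.** *Let $F$ be a tensor product of one-particle contractions, and let $\tau_jF$ be $F$ with its $j$th factor replaced by its normalized trace. With $\alpha=(j,k)$, and up to errors of norm $O(n_*^2/M)$,*
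$$\ell_\alpha^*F\ell_\beta\simeq\delta_{\alpha\beta}\,\tau_j\tau_kF\quad\text{if $\alpha,\beta$ share a particle}, \tag{6}$$
$$[\ell_\alpha^*,\ell_\beta]\simeq0,\quad[\ell_\alpha,\ell_\beta]=0\quad\text{if they do not}, \tag{7}$$
$$P_iFP_i\simeq(\tau_iF)P_i,\qquad P_iF\ell_\alpha\simeq(\tau_iF)\ell_\alpha\ \ (i\in\alpha),\qquad[P_i,\ell_\alpha]\simeq0\ \ (i\notin\alpha). \tag{8}$$

*Proof.* We have $B_{i,o}FB_{i,o}=(\tau_iF)B_{i,o}$. If two projectors $B,B'$ share exactly one tensor factor, then $\|BB'\|=1/M$. Also $\|BFB'\|\le1/M$, because the factor of $F$ on a shared particle can be moved, transposed, to its paired leg.

Expanding $\mathcal S$ writes $\ell_\alpha^*F\ell_\beta$ as $v_\alpha^*Fv_\beta$ plus $n$ terms. In each of these $n$ terms a shared particle is paired with two different legs. In the first term, if $\alpha\ne\beta$, one leg is paired with two different particles. This gives (6).

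For disjoint pairs, $[\ell_\alpha^*,\ell_\beta]$ is $M^{-2}$ times the operator exchanging the pairs, which gives (7).

In the first two relations of (8), all terms except the displayed ones contain some $BFB'$ as above. Their total norm is $O(n^2/M)$. In the last relation only the two outer legs of the new quantum contribute, and both are paired with other particles. ∎

No expression below has more than $O(N^4)$ terms, and $N^4n_*^2/M\to0$. From now on $\simeq$ means equality up to an error that vanishes as $N\to\infty$ with the other parameters fixed. Define
$$L_j=\frac{1}{\sqrt{2(N-1)}}\sum_{\alpha\ni j}\ell_\alpha .$$
Then $L_j^*L_j\simeq1$, $P_jL_j\simeq L_j$ and $V=\frac\lambda2\sum_j(L_j+L_j^*)$. In particular $\|V\|\le\lambda N(1+o(1))$. If $Y$ is built from $h_j$ and $P_j$, then
$$[V,Y]\simeq\lambda[L_j+L_j^*,Y]. \tag{9}$$

The theorem follows from a deterministic statement.

**Proposition.** *For every $\eta>0$ there are $\kappa,\lambda_0>0$ with the following property for $\lambda<\lambda_0$ and all large $N$. If $E/N\in J$ and $\psi\in\mathcal H_N\otimes\mathcal F$ is a unit vector with at most $n_*$ quanta, then*
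$$\|(H-E)\psi\|\le\kappa\lambda^2\quad\text{implies}\quad\|(\hat A-\langle A\rangle_{E/N})\psi\|\le\eta .$$

*Proof of the theorem from the proposition.* Put
$$Y_E=(\hat A-\langle A\rangle_{E/N})^2-4(\kappa\lambda^2)^{-2}(H-E)^2 .$$
As a quadratic form on vectors with at most $n_*$ quanta, $-K\le Y_E\le\eta^2$, where $K=C_\lambda N^2$. Since $Y_E$ has degree two in $W$, applying it $n_*/2$ times to the vacuum creates at most $n_*$ quanta. Summing over an orthonormal basis $\phi_i$ of $\mathcal H_N$,
$$\mathbb E\,\mathrm{tr}(Y_E+K)^{n_*}=\sum_i\big\|(Y_E+K)^{n_*/2}\phi_i\otimes\Omega\big\|^2\le M^N(K+\eta^2)^{n_*}.$$
By Markov's inequality, the matrix inequality $Y_E\le2\eta^2$ fails with probability at most $M^N\exp(-c_\lambda N\log^2M)$. So it holds simultaneously on a grid of $O(N)$ energies with spacing $\eta\kappa\lambda^2/4$.

Let $\phi\in\mathcal H_J$ be a unit vector with energies in an interval of length $\eta\kappa\lambda^2/4$. Some grid point $E$ has $\|(H-E)\phi\|\le\eta\kappa\lambda^2/2$. Hence $\|X\phi\|^2\le3\eta^2+o(1)$. After renaming $\eta$ and $\kappa$, this is (a).

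With $\omega=\kappa\lambda^2$, Plancherel's identity and (a) give
$$\int\frac{\sin^2\omega t}{t^2}\|Xe^{-itH}\phi\|^2dt=\frac\pi2\int\big\|X\,1_{|H-E|\le\omega}\,\phi\big\|^2dE\le\pi\omega\eta^2 .$$
Restricting to $|t|\le1/\omega$ gives (b), since $\pi/(2\sin^21)<3$. Other time intervals follow by evolving $\phi$.

The same moment bound gives $\|V\|\le2\lambda N$ on $\mathcal H_N$ with probability tending to one. So a vector with $H/N\le x_0$ has mean kinetic energy at most $x_0+2\lambda$ per particle. For small $x_0$ and $\lambda$, both $\hat f=N^{-1}\sum_j f(h_j)$ and its thermal value are then close to $f(0)$ on that vector. The upper edge is treated in the same way. This proves the last assertion. ∎

We prove the proposition by contradiction. If it fails, there are $\lambda\to0$ and $\kappa\to0$, and for each of them a sequence $N\to\infty$ with counterexamples $\psi$. The symbols $O$ and $o$ refer to taking $N\to\infty$ first and $\lambda\to0$ afterwards. Let
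$$\hat w=N^{-1}\sum_j\delta_{h_j},$$
so that $\hat f=\hat w(f)$. Along subsequences, $E/N\to x\in J$ and the law of $\hat w$ in $\psi$ tends to some $\mu$. Our main task is to verify (3).

Call a bounded family $\phi$ with at most $n_*$ quanta a *quasi-mode* if $\|(H-E)\phi\|=o(1)$. Call it *slow* if it lies in $\mathcal H_N\otimes\mathcal F$ and $\|(H-E)\phi\|=O(\lambda^2)$. The bound on $V$ shows that every quasi-mode satisfies
$$\|(H_0/N-x)\phi\|=o(1). \tag{10}$$
Thus $\mu$ is carried by measures of mean $x$. We now single out particle 1 and write $h,P,L$ for $h_1,P_1,L_1$.

Let $u$ be a real trigonometric polynomial. Let $\chi$ be a real function of bounded variation and compact support, independent of $N$, with $|\chi|\le1$. Write $u=u(h)$ and define
$$Z=\int\chi(s)\,e^{-ish}uPue^{ish}\,ds. \tag{11}$$
Let $\mathcal T\phi=(Pue^{ish}\phi)_s$, with $s$ in a bounded interval containing the support of $\chi$. Then $Z\simeq\mathcal T^*\chi\mathcal T$. By (8), the kernel of $\mathcal T\mathcal T^*$ is $\simeq\widetilde{u^2\rho}(s-s')P$. Hence
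$$\|\mathcal T\|^2,\ \|Z\|\le2\pi\sup(u^2\rho)+o(1). \tag{12}$$
We compute $[H_0,Z]$ by integrating by parts in $s$, and $[V,Z]$ from (9) and (8). The result is
$$\begin{aligned}\langle\phi,i[H,Z]\phi\rangle\simeq{}&\int\|Pue^{ish}\phi\|^2\,d\chi(s)+2\lambda\,\mathrm{Im}\langle Z\phi,L^*\phi\rangle\\&+2\lambda\,\mathrm{Im}\int\chi(s)\,\widetilde{u\rho}(s)\,\langle Pue^{ish}\phi,L\phi\rangle\,ds .\end{aligned} \tag{13}$$
Inner products are antilinear in the first argument.

**Lemma 3.** *Put $S=\lambda^{-3}$. For every quasi-mode $\phi$,*
$$m:=\sup_{|s|\le2S}\|Pe^{ish}\phi\|=O\big(\lambda+\|(H-E)\phi\|^{1/2}\big).$$
*Moreover $\|L^*\phi\|\le m$, up to an error vanishing as $N\to\infty$.*

*Proof.* The second assertion follows from $L^*\simeq L^*P$. For the first, take $u=1$ and fix $|s_0|\le2S$. Choose $\chi$ supported in an interval of length $2S$ inside $[-2S,2S]$ with endpoint $s_0$, such that $d\chi=\delta_{s_0}-ds/2S$ there. The left side of (13) is $O(\|(H-E)\phi\|)$. By (12), the first term on the right is $\|Pe^{is_0h}\phi\|^2+O(1/S)$. The other two are $O(\lambda m)$. Thus $m^2=O(\|(H-E)\phi\|+\lambda^3+\lambda m)$. ∎

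We now fix $Z$. Take $\delta\in(0,1)$. By uniform approximation there is a positive trigonometric polynomial $u$ of period 3 such that
$$\rho\le\rho_\delta:=\frac1{2\pi u^2}\le\rho+\delta\quad\text{on }[-1,2].$$
Put $R=\lambda^{-1/2}$ and
$$\chi(s)=\mathrm{sgn}(s)\,(1-|s|/S)\ \text{ for }R<|s|<S,\qquad\chi(s)=0\ \text{ otherwise}.$$
Then $\|Z\|\le1+o(1)$. The corresponding operator for particle $j$ is $Z_j$. The parameter $\delta$ stays fixed in the limits above. We write $\approx$ for equality up to $C\sqrt\delta+o(1)$, with $C$ independent of $\delta$.

If $\phi$ is a quasi-mode, so is $e^{ith}\phi$, by (9). So is $Z\phi$, by (9) and Lemma 3, because $\chi$ has variation at most 4. Conjugating $Z$ by $e^{ith}$ shifts $\chi$ by $t$, which changes it by at most $4|t|$ in $L^1$. Lemma 3 then gives $[Z,e^{ith}]\phi=o(1)$. Also $[Z,\hat f]\simeq0$. By the Stone–Weierstrass theorem,
$$[Z,F(h,\hat w)]\phi=o(1) \tag{14}$$
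for every continuous $F$ on $I\times\mathcal P$ and every quasi-mode $\phi$.

Next we need the operator
$$y=E-H+h,$$
which is the energy that conservation leaves for particle 1. Put $d_\alpha=\sqrt{2(N-1)}\,\ell_\alpha^*$. For a function $\theta$, put
$$\bar\theta=\frac1{N-1}\sum_{k>1}\theta(h_1+h_k).$$
By (6), $\sum_{\alpha\ni1}\ell_\alpha\ell_\alpha^*\le1+o(1)$. So for $\alpha\ni1$, the operator $d_\alpha$ has norm at most $\sqrt2+o(1)$ on vectors that are symmetric or antisymmetric in particles $2,\dots,N$.

**Lemma 4.** *Let $\phi$ be a quasi-mode with this symmetry, let $\theta$ be bounded and continuous, and let $\alpha$ consist of particles $1$ and $k$. Then*
$$d_\alpha\,\theta(y)L\phi=(\theta*\rho)(h_1+h_k)\phi+o(1),\qquad L^*\theta(y)L\phi=\overline{\theta*\rho}\;\phi+o(1). \tag{15}$$

*Proof.* Put $\ell_\alpha(s)=e^{-ish_k}\ell_\alpha e^{is(h_1+h_k)}$, and let $L(s)$ be $L$ with $\ell_\alpha(s)$ in place of $\ell_\alpha$. Then
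$$\frac d{ds}e^{-isy}L(s)\phi=ie^{-isy}\big([V,L(s)]\phi+L(s)(H-E)\phi\big).$$
We claim that $\|[V,L(s)]\|=O(\lambda)$. The terms of $V$ containing particle 1 have total norm $O(\lambda)$. By (7), the remaining commutator is
$$\simeq\frac{\lambda}{2(N-1)}\sum_{\alpha\ni1}\ \sum_{\beta\ni k,\ \beta\not\ni1}[\ell_\beta+\ell_\beta^*,\ell_\alpha(s)],$$
where $k$ is the partner of 1 in $\alpha$. It has three parts.

- The terms with $\ell_\alpha(s)$ on the left contribute $O(\lambda)$. Indeed, by (6) the $\ell_\alpha(s)$ are asymptotically isometries with orthogonal ranges, and each sum over $\beta$ has norm $O(\sqrt N)$.
- The terms $\ell_\beta^*\ell_\alpha(s)$ vanish by (6).
- The $O(N^2)$ terms $\ell_\beta\ell_\alpha(s)$ are asymptotically isometries with orthogonal ranges, and so contribute $O(\lambda)$. To see this, consider $\ell_{\alpha'}(s)^*\ell_{\beta'}^*\ell_\beta\ell_\alpha(s)$. If $\beta,\beta'$ share a particle, use (6) twice. Otherwise $k\neq k'$, and (7) turns the product into $\ell_\beta\ell_{\alpha'}(s)^*\ell_\alpha(s)\ell_{\beta'}^*\simeq0$.

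This proves the claim, so $e^{isy}L\phi=L(s)\phi+o(1)$. Applying $d_\alpha$ and using (6) gives the first formula for $\theta(y)=e^{isy}$. Averaging over $\alpha$ gives the second.

By Lévy's continuity theorem, the spectral measure of $y$ in $L\phi$ therefore concentrates on $[-1,2]$. Hence $\|\theta(y)L\phi\|\le\|\phi\|\sup_{[-1,2]}|\theta|+o(1)$. Approximating $\theta$ on $[-1,2]$ by trigonometric polynomials completes the proof. ∎

Let $\phi$ be slow. By (9),
$$\frac d{ds}e^{-isy}Pe^{ish}\phi\simeq ie^{-isy}\big(\lambda[L+L^*,Pe^{ish}]\phi+Pe^{ish}(H-E)\phi\big).$$
We have $Pe^{ish}L\simeq\tilde\rho(s)L$, and by Lemma 3 all other terms are $O(\lambda^2)$. Integrating, for $|s|\le2S$,
$$Pe^{ish}\phi=e^{isy}\Big(P\phi-i\lambda\int_0^s\tilde\rho(t)e^{-ity}dt\;L\phi\Big)+O(\lambda^2|s|). \tag{16}$$
Write
$$i\int_0^{\pm\infty}\tilde\rho(t)e^{-ity}dt=\Lambda(y)\pm i\pi\rho(y),$$
where $\Lambda$ is real, bounded and continuous. The outgoing and incoming amplitudes are
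$$c^\pm=P\phi-\lambda(\Lambda\pm i\pi\rho)(y)L\phi .$$
Put
$$\xi_\pm=u(y)(c^+\pm c^-),\qquad\zeta=-i\lambda\,u(y)^{-1}LZ\phi .$$
The next inequality is the central step.

**Lemma 5.** *For every slow $\phi$,*
$$\lambda^{-2}\langle\phi,i[H,Z]\phi\rangle\ge\frac{\|\xi_+-\zeta\|^2}{2\lambda^2}+\frac12\big\langle\bar\Gamma^{1/2}\phi,(1-Z^2)\bar\Gamma^{1/2}\phi\big\rangle-2\pi\delta\|\phi\|^2-o(1). \tag{17}$$

*Proof.* We evaluate the three terms of (13). By (16), $Pue^{\pm iRh}\phi=e^{\pm iRy}u(y)c^\pm+o(\lambda)$. The measure $d\chi$ has atoms of mass $1-R/S$ at $\pm R$, and its continuous part contributes $O(1/S)$. So the first term is
$$\tfrac12\|\xi_+\|^2+\tfrac12\|\xi_-\|^2+o(\lambda^2).$$
The third term is $o(\lambda^2)$, by Lemma 3 and because $\int_{|s|>R}|\widetilde{u\rho}|\to0$.

The second term is $\simeq2\lambda\,\mathrm{Im}\langle LZ\phi,P\phi\rangle$. Insert $P\phi=\frac12(c^++c^-)+\lambda\Lambda(y)L\phi$. By (15) and (14), the part containing $\Lambda$ is
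$$2\lambda^2\,\mathrm{Im}\langle Z\phi,\overline{\Lambda*\rho}\,\phi\rangle+o(\lambda^2)=o(\lambda^2).$$
The rest is $-\mathrm{Re}\langle\zeta,\xi_+\rangle$. Completing the square,
$$\langle\phi,i[H,Z]\phi\rangle=\tfrac12\|\xi_+-\zeta\|^2+\tfrac12\big(\|\xi_-\|^2-\|\zeta\|^2\big)+o(\lambda^2).$$
Now $\xi_-=-2\pi i\lambda(u\rho)(y)L\phi$. On $[-1,2]$ we have $\rho^2/\rho_\delta\ge\rho-\delta$ and $\rho_\delta\le\rho+\delta$. So (15) gives
$$\lambda^{-2}\|\xi_-\|^2\ge\langle\phi,\bar\Gamma\phi\rangle-2\pi\delta\|\phi\|^2-o(1),$$
$$\lambda^{-2}\|\zeta\|^2\le\langle Z\phi,\bar\Gamma Z\phi\rangle+2\pi\delta\|\phi\|^2+o(1).$$
Finally, $\bar\Gamma^{1/2}Z\phi=Z\bar\Gamma^{1/2}\phi+o(1)$ by (14). ∎

Apply Lemma 5 to $\psi$. The left side of (17) is $o(1)$, because $\kappa\to0$. The first two terms on the right are asymptotically nonnegative, so both are at most $2\pi\delta+o(1)$.

The bound on the first gives $\lambda^{-1}(c^++c^-)\approx-2\pi i\rho(y)LZ\psi$. Therefore
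$$\lambda^{-1}P\psi\approx\Lambda(y)L\psi-i\pi\rho(y)LZ\psi .$$
For a real trigonometric polynomial $f$, equation (16) gives
$$Pf(h)\psi=f(y)P\psi-\lambda q_f(y)L\psi+O(\lambda^2),\qquad q_f(y)=\int\frac{f(y)-f(\epsilon)}{y-\epsilon}\rho(\epsilon)\,d\epsilon .$$
Put $\Lambda_f=f\Lambda-q_f$, which is real. Combine the last two equations, apply $d_\alpha\simeq d_\alpha P$, and use (15). By permutation symmetry we obtain, for every pair $\alpha$ consisting of $j$ and $k$,
$$\lambda^{-1}d_\alpha f(h_j)\psi\approx\Big[(\Lambda_f*\rho)(h_j+h_k)-\frac i2\Gamma_f(h_j+h_k)Z_j\Big]\psi. \tag{18}$$
This relation takes the place of the assumption of molecular chaos.

We now show that there is a single arrow of time:
$$Z_j\psi\approx Z\psi\ \text{ for all }j,\qquad Z^2\psi\approx\psi. \tag{19}$$
Write $\Gamma_{jk}=\Gamma(h_j+h_k)$. For $f=1$ the left side of (18) does not distinguish $j$ from $k$, so $\Gamma_{jk}(Z_j-Z_k)\psi\approx0$. Inserting $Z_k$ between $Z_1$ and $Z_2$ gives $\Gamma_{1k}\Gamma_{2k}(Z_1-Z_2)\psi\approx0$ for $k>2$. Consider the continuous function
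$$\Gamma(\epsilon_1+\epsilon_2)^2+\int\Gamma(\epsilon_1+\epsilon)^2\,\Gamma(\epsilon_2+\epsilon)^2\,w(d\epsilon).$$
It vanishes only if $\epsilon_1=\epsilon_2\in\{0,1\}$ and $w=\delta_{\epsilon_1}$. So it is bounded below when the mean of $w$ is near $x$. Since $(Z_1-Z_2)\psi$ is a quasi-mode, (10) gives the first part of (19).

The bound on the second term of (17) gives $(1-Z^2)\bar\Gamma^{1/2}\psi\approx0$. By (14), $\bar\Gamma^{1/2}(1-Z^2)\psi\approx0$. The function $\gamma_w$ is also bounded below when the mean of $w$ is near $x$, and $\bar\Gamma\simeq\gamma_{\hat w}(h)$. So (10) gives the second part.

We can now derive (3). For a real trigonometric polynomial $f$, put $K_j=[f(h_j),L_j]$ and $G_f=N^{-1}\sum_jK_j$. Then
$$[H,\hat f]=\lambda(G_f^*-G_f).$$
The operator $G_f$ asymptotically commutes with $Z$ and with every average $\hat f'$. For $Z$, only two pairs in $K_j$ contribute when $j\ne1$. For $\hat f'$, each pair contributes a factor $O(1/N)$.

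It also asymptotically commutes with $G_f^*$. Indeed, for $i\neq j$ only overlapping pairs contribute to $[K_i^*,K_j]$. Those with a common third particle give $O(1/N)$, since pairs containing $i$, and likewise pairs containing $j$, have orthogonal ranges by (6). Those involving a pair made of $i$ and $j$ give $O(N^{-1/2})$.

Lemma 3 gives $\|G_f^*\psi\|=O(\lambda)$, and hence also $\|G_f\psi\|=O(\lambda)$. Consequently $\Phi\psi$ is slow for every $\Phi=\hat f_1\cdots\hat f_r$.

By (17), the Hermitian form
$$q(\phi,\phi')=\lambda^{-2}\langle\phi,i[H,Z]\phi'\rangle+2\pi\delta\langle\phi,\phi'\rangle$$
is asymptotically nonnegative on the span of $\psi$ and $\Phi\psi$. We have $q(\psi,\psi)\le2\pi\delta+o(1)$, while $q(\Phi\psi,\Phi\psi)$ is bounded independently of $\delta$. The Cauchy–Schwarz inequality gives $q(\psi,\Phi\psi)\approx0$. Since $(H-E)\psi=o(\lambda^2)$, this says
$$\lambda^{-2}\langle Z\psi,i[H,\Phi]\psi\rangle\approx0. \tag{20}$$
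Put $\Phi_i=\prod_{i'\neq i}\hat f_{i'}$. By the commutation properties just listed, the left side of (20) is
$$\simeq-2\sum_i\mathrm{Im}\big\langle\Phi_iZ\psi,\lambda^{-1}G_{f_i}^*\psi\big\rangle .$$
Now $K_j^*=L_j^*f(h_j)-f(h_j)L_j^*$, and $L_j^*$ is the average of the $d_\alpha$ with $\alpha\ni j$. So (18) and (19) give
$$\lambda^{-1}G_f^*\psi\approx D_f(\hat w)\psi-\frac i2Q_f(\hat w)Z\psi ,$$
where $D_f$ is real and continuous and $Q_f$ is the collision term (2). The term $D_f$ drops out of the imaginary part, by (14). Using $Z^2\psi\approx\psi$, equation (20) becomes
$$\sum_i\langle\psi,\Phi_i\,Q_{f_i}(\hat w)\psi\rangle\approx0 .$$
The left side does not depend on $\delta$, so it tends to zero. This is (3). By Lemma 1, $\mu$ is the point mass at $w_x$, and therefore
$$\|(\hat w(a)-w_x(a))\psi\|\to0. \tag{21}$$

It remains to treat $A^\circ=A-a(h)$. By (8) and (5), $ZA^\circ_1Z\simeq0$, because its integrand contains the factor $\tau(A^\circ u^2e^{i(s-s')h})\to0$. The operator $A_2^\circ$ commutes with $Z$. So (19) gives
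$$\|\hat A^\circ\psi\|^2\simeq\langle\psi,A_1^\circ A_2^\circ\psi\rangle\approx\langle Z\psi,(ZA_1^\circ Z)A_2^\circ Z\psi\rangle\simeq0 .$$
Since $\delta$ is arbitrary, $\hat A^\circ\psi\to0$. Together with (21), this gives $\|(\hat A-\langle A\rangle_{E/N})\psi\|\to0$, contradicting the choice of $\psi$. The proposition and the theorem are proved. ∎

The mechanism differs from that of the test-particle model. There a complex eigenvalue selects one state as $t\to+\infty$. Here no state is selected, and the thermal spectrum appears because every nearly stationary state already has it. The time average in (b) cannot be dropped, since the initial state may be the backward evolution of a nonthermal one. The period needed is of order $\lambda^{-2}$ and does not grow with $N$.

The result has limits. The gas is very dilute, so Bose and Fermi corrections are absent. We have not optimized the exponent 11, and the proof does not reach fixed density. The compactness argument gives no rate for $\lambda_0$ or $\kappa$ in terms of $\eta$. The interaction is random and does not conserve momentum.

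The phenomenological proposal of [1] is that thermal-looking inclusive spectra reflect the multiparton wave function of the incoming hadron. A hadron is one particular energy eigenstate, so a statement about most states cannot support this proposal. The theorem shows that in an interacting model no eigenstate escapes. It also bounds the fluctuations of $\hat A$, so the spectrum is thermal in a single measurement on all the particles, with high probability. We make no claim about QCD. In particular, the density of states for purely transverse motion has a jump at threshold, which our assumption on $\tilde\rho$ excludes.

**Note on earlier work.** Eigenstate thermalization goes back to Deutsch and Srednicki [3]. Srednicki derived the Maxwell–Boltzmann spectrum of a hard-sphere gas, assuming Berry's conjecture. Flambaum and Izrailev [4] obtained thermal occupation numbers in the two-body random ensemble from a statistical description of the eigenstates, supported by numerics.

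Proofs covering all eigenvectors exist for Wigner matrices, their deformations, and translation-invariant spin systems with interactions among all spins [5]. In these models the interaction couples all degrees of freedom at once. For local random interactions there is numerical evidence [6]. Rigorous thermalization is also known for free or infinitesimally perturbed free fermions, and for ensembles of initial states at high temperature [7]. We know of no published proof for all eigenstates and all initial states of a gas with two-body collisions.

Several of our tools are borrowed. Bounding a Gaussian random matrix through a Fock-space operator on states with few quanta is the method of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang, and related arguments are due to Basu, Kothari and Midha and to Caspers and Chen [8]. Relations (6) and (7) are approximate versions of those for $\varepsilon$-independent semicircular variables, also discussed there. Positive commutators and the splitting into incoming and outgoing waves come from scattering theory [9]. Lemma 1 uses Kac's hierarchy and Boltzmann's H-theorem. In the quantum Kac model [10] the collisions are postulated to be Markovian. The new steps here are the operator $Z$, the inequality (17) and the relation (18), which hold for states correlated with the interaction.
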